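\documentclass[a4paper,11pt]{amsart}
\usepackage[scale=0.72,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{remark}{\textbf{Remark}}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title[THE CAUCHY DIRECTED POLYMER AT HIGH TEMPERATURE]{A SHORT PROOF OF THE FREE ENERGY ASYMPTOTICS FOR THE CAUCHY DIRECTED POLYMER MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Wei's high temperature bounds on the free energy $p(\beta)$ of the directed polymer on $\Z^{1+1}$ whose random walk is attracted to a $1$-stable law and has a recurrent symmetrization. The upper bound no longer needs any regularity or centering assumption on the walk. It follows from a Cauchy--Schwarz inequality for one term of the chaos expansion. The lower bound follows from a linear differential inequality and is slightly stronger than the original one. In particular, if the increments have span $1$ and tail $\bP(|S_1|>k)\sim K/k$, then
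\begin{equation*}
\lim_{\beta\to0}\beta^{2}\log(-p(\beta))=-\pi^2K.
\end{equation*}
\end{abstract}
\maketitle

\section{Introduction}
Among long-range directed polymers on $\Z^{1+1}$, the model with stable exponent $1$ is the marginal one. Its free energy at high temperature was determined by Wei \cite{Wei17}, building on the work of Berger and Lacoin \cite{BL17,BL18}. The aim of this paper is to prove Wei's bounds by elementary arguments and under weaker hypotheses. Background on directed polymers can be found in \cite{Com17}, and on the long-range model in \cite{Com07,Wei16}.

\subsection{The model}\label{s:model}
Let $S=(S_n)_{n\geq0}$ be a random walk on $\Z$ with i.i.d.\ increments. We write $\bP$ and $\bE$ for its law and expectation when $S_0=0$. We assume that, as $k\to\infty$,
\begin{equation}\label{e:tail}
\bP(|S_1|>k)\sim\frac{L(k)}{k}\quad\mbox{and}\quad\frac{\bP(S_1>k)}{\bP(|S_1|>k)}~\mbox{converges},
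\end{equation}
where $L$ is slowly varying. Then $(S_n-b_n)/a_n$ converges weakly to a $1$-stable law, for some $b_n\in\mathbb{R}$ and $a_n=n^{1+o(1)}$.

The environment $(\omega_{n,x})_{n\geq1,x\in\Z}$ is an i.i.d.\ field independent of $S$, with expectation $\E$. Writing $\omega$ for one of these variables, we assume that $\E[\omega]=0$, that $\E[\omega^2]=1$, and that $\lambda(\beta):=\log\E[e^{\beta\omega}]$ is finite in a neighborhood of $0$. The normalized partition function at inverse temperature $\beta>0$ is
\begin{equation*}
\hat Z_N:=\bE\left[\prod_{n=1}^N(1+\eta_{n,S_n})\right],\quad\mbox{where}\quad\eta_{n,x}:=e^{\beta\omega_{n,x}-\lambda(\beta)}-1.
\end{equation*}
The variables $\eta_{n,x}$ are i.i.d., centered and larger than $-1$. Let $\eta$ be one of them and put $\zeta:=\min\{1,1+\eta\}$. As $\beta\to0$ we have $\eta/\beta\to\omega$ and $\zeta\to1$. For any fixed $a>0$, both $|\eta|/\beta$ and $1/\zeta$ are at most $C_ae^{a|\omega|}$ once $\beta$ is small. Dominated convergence therefore gives
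\begin{equation}\label{e:moments}
\sigma^2:=\E[\eta^2]\sim\beta^2,\qquad\frac{\E[\eta^4]}{\sigma^4}\to\E[\omega^4],\qquad\frac{\E[\eta^2/\zeta]}{\E[\zeta^2]}\sim\beta^2.
\end{equation}

The sequence $\E[\log\hat Z_N]$ is superadditive, by the Markov property and Jensen's inequality. The \textit{free energy} is
\begin{equation}\label{e:free}
p(\beta):=\lim_{N\to\infty}\frac1N\E[\log\hat Z_N]=\sup_{N\geq1}\frac1N\E[\log\hat Z_N]\leq0.
\end{equation}
It is also the almost sure limit of $N^{-1}\log\hat Z_N$, and it is non-increasing in $\beta$, see \cite{Com07,Com17}. One speaks of \textit{very strong disorder} when $p(\beta)<0$. For the simple random walk, this holds at every $\beta>0$ in dimension one \cite{CV06} and in dimension two \cite{Lac10}. The same is true for walks on $\Z$ with stable exponent in $(1,2]$, see \cite{Wei16}.

\subsection{Main results}
Let $\tilde S$ be an independent copy of $S$. The results are expressed through the overlap
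\begin{equation*}
D(N):=\sum_{n=1}^Nr_n,\qquad r_n:=\bP^{\otimes2}(S_n=\tilde S_n)=\sum_{x\in\Z}\bP(S_n=x)^2.
\end{equation*}
The walk $S-\tilde S$ is recurrent exactly when $D(N)\to\infty$. In that case $D^{-1}(x):=\max\{N:D(N)\leq x\}$ is finite, tends to infinity with $x$, and satisfies
\begin{equation}\label{e:inverse}
x-1<D(D^{-1}(x))\leq x.
\end{equation}

We recall Gnedenko's local limit theorem \cite[Theorem 8.4.1]{BGT89}. Suppose that the increments of a walk $V$ on $\Z$ have maximal span $h$, and that $(V_n-b_n)/a_n$ converges to a stable law with density $g$. Then $a_n\bP(V_n=x)-h\,g((x-b_n)/a_n)\to0$, uniformly for $x$ in the coset of $h\Z$ that carries $V_n$. Since $g$ is bounded, this gives $r_n\leq\sup_x\bP(S_n=x)\leq C/a_n$. Thus \eqref{e:tail} implies
\begin{equation}\label{e:walk}
\bE[|S_1|^\gamma]<\infty\quad\mbox{for all}~\gamma\in(0,1),\qquad\mbox{and}\qquad D(N)=N^{o(1)}.
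\end{equation}
Apart from recurrence, these are the only properties of the walk used in the two theorems below.

\begin{theorem}\label{t:upper}
Consider the model of Subsection \ref{s:model}, and suppose that $S-\tilde S$ is recurrent. For every $\epsilon\in(0,1)$ and all sufficiently small $\beta>0$,
\begin{equation*}
p(\beta)\leq-\left(D^{-1}((1+\epsilon)\beta^{-2})\right)^{-(1+\epsilon)}.
\end{equation*}
\end{theorem}

By monotonicity, very strong disorder then holds at every $\beta>0$. Theorem \ref{t:upper} was proved in \cite[Theorem 1.3]{Wei17} under two further hypotheses: local asymptotics for $\bP(S_1=\pm k)$, and $b_n\equiv0$. The general case was left open there. The next result contains \cite[Theorem 1.4]{Wei17}, which is its outer inequality.

\begin{theorem}\label{t:lower}
Under the same assumptions, for every $\epsilon\in(0,1)$ there is a constant $C_\epsilon$, depending only on $\epsilon$, such that for all sufficiently small $\beta>0$,
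\begin{equation*}
p(\beta)\geq-\frac{C_\epsilon}{D^{-1}((1-\epsilon)\beta^{-2})}\geq-\left(D^{-1}((1-\epsilon)\beta^{-2})\right)^{-(1-\epsilon)}.
\end{equation*}
\end{theorem}

When $L$ is constant, the two bounds agree on the logarithmic scale.

\begin{corollary}\label{c:limit}
Suppose that \eqref{e:tail} holds with $L\equiv K$, and let $h$ be the greatest common divisor of the support of $S_1-\tilde S_1$. Then
\begin{equation*}
\lim_{\beta\to0}\beta^2\log(-p(\beta))=-\frac{\pi^2K}{h}.
\end{equation*}
\end{corollary}
\begin{proof}
Let $V=S-\tilde S$. Regularly varying tails add under convolution \cite[Section VIII.8]{Fel71}, so $\bP^{\otimes2}(|V_1|>x)\sim2K/x$. Hence, as $\theta\downarrow0$,
\begin{equation*}
1-\bE^{\otimes2}[\cos(\theta V_1)]=\int_0^\infty\bP^{\otimes2}(|V_1|>y/\theta)\sin y\,\mathrm{d}y\sim2K\theta\int_0^\infty\frac{\sin y}{y}\,\mathrm{d}y=\pi K\theta.
\end{equation*}
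Here the range $y>R$ contributes $O(\theta/R)$, because the tail is monotone. So $V_n/n$ converges to the law with characteristic function $e^{-\pi K|\theta|}$, whose density at $0$ is $1/(\pi^2K)$. The local limit theorem gives $r_n\sim h/(\pi^2Kn)$. Thus $V$ is recurrent and $\log D^{-1}(x)\sim\pi^2Kx/h$. Apply both theorems and let $\epsilon\to0$.
\end{proof}

\begin{remark}
In the setting and notation of \cite[Corollary 1.5]{Wei17}, one has $h=1$ and $K=c(p+q)$, and the limit is stated there as $-c(p+q)$. The difference is the factor $g(0)=\pi^{-2}$, which appears in \cite[(1.12)]{Wei17} but is omitted when $D(N)$ is evaluated for that corollary. This does not affect the two theorems of \cite{Wei17}.
\end{remark}

\subsection{Organization and discussion}
Section \ref{s:upper} contains the proof of Theorem \ref{t:upper}. It begins with the usual reduction to a fractional moment in finite volume \cite{CV06,Lac10,BL17}, written with a supremum over initial laws as in \cite{BCT25}. Most of the work in \cite{Wei17} comes after this reduction. A multilinear statistic is studied under the environment tilted along a given path, and its variance is bounded by a long case analysis that needs two-sided local estimates on the walk \cite[Lemmas 2.4--2.8]{Wei17}.

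We replace that part by two observations. First, by concavity we may spread the initial law over a long interval, which makes the low order terms of the chaos expansion very small. Second, the square of the term of order $q$ is orthogonal to all terms of order above $2q$. Together they reduce the variance bound to a general fourth moment inequality for multilinear polynomials.

Several ingredients come from earlier work. Testing against a single chaos of diverging order is an idea of Berger and Lacoin \cite{BL17,BL18}. Berger, Caravenna and Turchi \cite{BCT25} take their statistic from the chaos expansion of the partition function itself, as we do. The fourth moment inequality is Bonami's lemma, and we include its standard proof \cite[Section 9.1]{OD14}. Junk and Lacoin \cite{JL25} also accumulate a gain over many short time blocks, and control the walk only through its tail exponent. For environments with all exponential moments, their results already give $p(\beta)<0$ for all $\beta>0$ in our setting, though they do not state a rate.

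Section \ref{s:lower} contains the proof of Theorem \ref{t:lower}. In \cite{BL17,Wei17}, the lower bound rests on a concentration inequality for convex functions and on a truncation of the environment. We need neither. Our argument is a variant of the replica coupling method of Guerra and Toninelli \cite{GT02,Ton08}, which was applied to directed polymers in Gaussian environments in \cite{Lac10} and in infinitely divisible ones in \cite{Wat12}. We interpolate linearly in $\eta$, which covers general environments. We also take a small coupling constant, which reaches the sharp threshold.

There is more recent work on the other marginal model, the simple random walk on $\Z^2$. Its free energy is now known up to a constant factor \cite{BCT25,BN26}, a precision that our argument does not reach. Closest in aim to this paper is the work of Berger and Cottini \cite{BC26}. For Gaussian environments on $\Z^2$, possibly correlated in space, they find the exponential rate of the free energy by a simplified change of measure based on second moment estimates. They expect their method to extend to long-range polymers.

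\section{Proof of Theorem \ref{t:upper}}\label{s:upper}
Fix $\epsilon\in(0,1)$. In this section, limits are taken as $\beta\to0$, and inequalities are asserted for $\beta$ small enough.

For $I\subset\Z$, let $\cP(I)$ be the set of probability measures on $I$. Let $\bP^\mu$ be the law of the walk with initial law $\mu$. For an event $A$ depending on $S_0,\dots,S_n$, put
\begin{equation*}
Z_n(\mu;A):=\bE^\mu\left[\prod_{t=1}^n(1+\eta_{t,S_t})\ind_A\right],\quad\mbox{so that}\quad\E[Z_n(\mu;A)]=\bP^\mu(A).
\end{equation*}
We write $Z_n(\mu)$ when there is no restriction. If $A\subset\{S_n\in I\}$, $J\subset\Z$ and $\theta\in(0,1)$, then
\begin{equation}\label{e:markov}
\E\left[Z_{n+k}(\mu;A\cap\{S_{n+k}\in J\})^\theta\right]\leq\E\left[Z_n(\mu;A)^\theta\right]\sup_{\mu'\in\cP(I)}\E\left[Z_k(\mu';S_k\in J)^\theta\right].
\end{equation}
Indeed, the partition function on the left is $Z_n(\mu;A)$ times a time-shifted partition function with initial law $\mu'(x)=Z_n(\mu;A\cap\{S_n=x\})/Z_n(\mu;A)$. Conditioning on the environment up to time $n$ gives \eqref{e:markov}.

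We now fix three constants, which do not depend on $\beta$:
\begin{equation*}
B:=16+3\E[\omega^4],\qquad c:=\frac{\epsilon}{\log(16eB)},\qquad\delta:=\frac c2\log\left(1+\frac\epsilon2\right).
\end{equation*}
Let $u:=D^{-1}((1+\epsilon)\beta^{-2})$. Then $u\to\infty$, and by \eqref{e:moments} and \eqref{e:inverse},
\begin{equation}\label{e:super}
1+\frac\epsilon2\leq\sigma^2D(u)\leq2.
\end{equation}
We will use a chaos order $q$, a short time $s$, a coarse-graining length $l$ and a width $w$:
\begin{equation*}
q:=\lfloor c\log u\rfloor,\qquad s:=qu,\qquad l:=\lfloor u^{1+\epsilon}\rfloor,\qquad w:=\lceil u^{1+\epsilon+\delta}\rceil.
\end{equation*}
The walk is unlikely to travel a distance $w$ in time $l$. To see this, fix $\gamma\in(1/2,1)$ with $\gamma(1+\epsilon+\delta)>1+\epsilon$. Subadditivity of $x\mapsto x^\gamma$ and \eqref{e:walk} give
\begin{equation}\label{e:tau}
\bP\left(\max_{n\leq l}|S_n|>w\right)\leq\tau:=w^{-\gamma}\,\bE\left[\max_{n\leq l}|S_n|^\gamma\right]\leq lw^{-\gamma}\,\bE[|S_1|^\gamma]\to0.
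\end{equation}
This is why no centering is needed. Finally, let $I_y:=[yw,(y+1)w)\cap\Z$ for $y\in\Z$. The theorem reduces to the following finite volume statement.

\begin{proposition}\label{p:long}
We have $\sup_{\mu\in\cP(I_0)}\E\big[\sqrt{Z_l(\mu)}\big]\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Put
\begin{equation*}
\rho_y:=\sup_{\mu\in\cP(I_0)}\E\left[Z_l(\mu;S_l\in I_y)^{3/4}\right],\qquad\rho:=\sum_{y\in\Z}\rho_y.
\end{equation*}
Split $\hat Z_{nl}$ according to the intervals $I_{y_1},\dots,I_{y_n}$ that contain $S_l,\dots,S_{nl}$, and set $y_0=0$. By subadditivity of $x\mapsto x^{3/4}$, \eqref{e:markov} and translation invariance,
\begin{equation*}
\E\left[\hat Z_{nl}^{3/4}\right]\leq\sum_{y_1,\dots,y_n}\prod_{i=1}^n\rho_{y_i-y_{i-1}}=\rho^n.
\end{equation*}
Jensen's inequality then gives $p(\beta)\leq\frac4{3l}\log\rho$. It is enough to show that $\rho\to0$, since then $p(\beta)\leq-1/l\leq-u^{-(1+\epsilon)}$.

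For $|y|\leq1$ we have $\rho_y\to0$, by Proposition \ref{p:long} and the inequality $\E[Z^{3/4}]^2\leq\E[\sqrt Z]\,\E[Z]$. For $|y|\geq2$, Jensen's inequality gives $\rho_y\leq P_y^{3/4}$, where $P_y:=\bP(|S_l-yw|<w)$. The event in $P_y$ forces $|y|\leq2|S_l|/w$, and it can hold for at most two values of $y$ at once. Hence $\sum_{|y|\geq2}|y|^\gamma P_y\leq4\tau$. By H\"older's inequality, and since $3\gamma>1$,
\begin{equation*}
\sum_{|y|\geq2}\rho_y\leq(4\tau)^{3/4}\Big(\sum_{|y|\geq2}|y|^{-3\gamma}\Big)^{1/4}\to0.\qedhere
\end{equation*}
\end{proof}

We obtain Proposition \ref{p:long} by accumulating a small gain over time intervals of length $s$. Let $\tilde I:=[-w,2w)\cap\Z$.

\begin{proposition}\label{p:short}
Uniformly in $\mu\in\cP(\tilde I)$,
\begin{equation*}
\E\left[\sqrt{Z_s(\mu)}\right]\leq1-\Delta,\quad\mbox{where}\quad\Delta:=\frac{\sigma^2u}{84w}\left(1+\frac\epsilon2\right)^{q-1}.
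\end{equation*}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:long}]
Let $m:=\lfloor l/s\rfloor$ and $A:=\{S_{js}\in\tilde I~\mbox{for}~1\leq j\leq m\}$. For $\mu\in\cP(I_0)$ we have $\bP^\mu(A^c)\leq\tau$ by \eqref{e:tau}. Apply \eqref{e:markov} and Proposition \ref{p:short} to each of the $m$ intervals of length $s$. The last $l-ms$ steps contribute a factor at most $1$, by Jensen's inequality. This yields
\begin{equation*}
\E\left[\sqrt{Z_l(\mu)}\right]\leq\E\left[\sqrt{Z_l(\mu;A)}\right]+\E\left[\sqrt{Z_l(\mu;A^c)}\right]\leq e^{-m\Delta}+\sqrt\tau.
\end{equation*}
By \eqref{e:walk} and \eqref{e:super}, $\sigma^2=u^{o(1)}$. Also $l/w=u^{-\delta+o(1)}$ and $(1+\epsilon/2)^{q-1}=u^{2\delta+o(1)}$. Since $m\geq l/(2qu)$, we conclude that
\begin{equation*}
m\Delta\geq\frac{\sigma^2}{168q}\cdot\frac lw\cdot\left(1+\frac\epsilon2\right)^{q-1}=u^{\delta+o(1)}\to\infty.\qedhere
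\end{equation*}
\end{proof}

We turn to Proposition \ref{p:short}. Given $\mu\in\cP(\tilde I)$, let $\nu$ be the average of its translates by $0,1,\dots,w-1$, and put $U:=Z_s(\nu)$. Then $U$ is an average of $w$ random variables, each with the law of $Z_s(\mu)$. By concavity,
\begin{equation}\label{e:average}
\E\left[\sqrt{Z_s(\mu)}\right]\leq\E\big[\sqrt U\big].
\end{equation}
Expanding the product that defines $U$ gives the chaos expansion $U=1+\sum_{k=1}^sX_k$, where
\begin{equation*}
X_k:=\sum_{1\leq t_1<\dots<t_k\leq s}\ \sum_{x_1,\dots,x_k\in\Z}\bP^\nu(S_{t_1}=x_1,\dots,S_{t_k}=x_k)\prod_{i=1}^k\eta_{t_i,x_i}.
\end{equation*}
The coefficients of $X_k$ sum to $\binom sk$, so the series converges absolutely in $L^4$. Distinct monomials are orthogonal. We write $v_k:=\E[X_k^2]$, and we need two lemmas.

\begin{lemma}\label{l:second}
Uniformly in $\mu\in\cP(\tilde I)$, we have $v_q\geq12\Delta$ and $\sum_{k=1}^{2q}v_k\leq B^{-q}$.
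\end{lemma}

\begin{lemma}[Bonami's lemma]\label{l:fourth}
We have $\E[X_q^4]\leq B^qv_q^2$.
\end{lemma}

These are proved in Subsections \ref{s:second} and \ref{s:fourth}. We first use them to finish the argument.

\begin{proof}[Proof of Proposition \ref{p:short}]
A product of two monomials of $X_q$ involves at most $2q$ of the variables $\eta_{t,x}$. If $k>2q$, each monomial of $X_k$ contains, to the first power, a centered variable that is not among them. So $\E[X_kX_q^2]=0$ for $k>2q$. By the Cauchy--Schwarz inequality and the two lemmas,
\begin{equation}\label{e:key}
\E[UX_q^2]=v_q+\E\left[(X_1+\dots+X_{2q})X_q^2\right]\leq v_q+\Big(\sum_{k=1}^{2q}v_k\Big)^{1/2}\E[X_q^4]^{1/2}\leq2v_q.
\end{equation}
On the other hand, $v_q=\E[(U-1)X_q]$. Write $U-1=(\sqrt U-1)(\sqrt U+1)$ and apply the Cauchy--Schwarz inequality again. Since $\E[U]=1$ and $(\sqrt U+1)^2\leq2(U+1)$, \eqref{e:key} gives
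\begin{equation*}
v_q^2\leq\E\left[(\sqrt U-1)^2\right]\,\E\left[2(U+1)X_q^2\right]\leq2\left(1-\E\big[\sqrt U\big]\right)\cdot6v_q.
\end{equation*}
Thus $\E[\sqrt U]\leq1-v_q/12\leq1-\Delta$, and the proposition follows from \eqref{e:average}.
\end{proof}

\subsection{Proof of Lemma \ref{l:second}}\label{s:second}
Put $R_t:=\sum_x\bP^\nu(S_t=x)^2$. By orthogonality and the Markov property,
\begin{equation}\label{e:vk}
v_k=\sigma^{2k}\sum_{1\leq t_1<\dots<t_k\leq s}R_{t_1}\prod_{i=2}^kr_{t_i-t_{i-1}}.
\end{equation}
Every atom of $\nu$ is at most $1/w$. The same then holds for the law of $S_t$ under $\bP^\nu$, so $R_t\leq1/w$. Next, $\nu$ is carried by $[-w,3w)$ and $s\leq l$. For $t\leq s$, \eqref{e:tau} shows that $S_t$ lies in $[-2w,4w)$ with probability at least $1-\tau$. The Cauchy--Schwarz inequality gives $R_t\geq(1-\tau)^2/(6w)\geq1/(7w)$.

For the lower bound, keep in \eqref{e:vk} only the terms in which $t_1$ and all the gaps $t_i-t_{i-1}$ are at most $u$. When $k=q$, the constraint $t_q\leq s$ is then automatic. By \eqref{e:super},
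\begin{equation*}
v_q\geq\frac{\sigma^2u}{7w}\left(\sigma^2D(u)\right)^{q-1}\geq12\Delta.
\end{equation*}

For the upper bound, note that $r_t$ is non-increasing, because convolution with a probability measure is a contraction of $\ell^2(\Z)$. Summing over blocks of length $u$, we get
\begin{equation*}
\sum_{t\geq1}e^{-t/u}r_t\leq D(u)\sum_{j\geq0}e^{-j}\leq2D(u).
\end{equation*}
Insert the factor $e^qe^{-(t_k-t_1)/u}\geq1$ in \eqref{e:vk} and sum freely over the gaps. By \eqref{e:super},
\begin{equation*}
v_k\leq\frac{\sigma^2s}{w}\,e^q\left(2\sigma^2D(u)\right)^{k-1}\leq\frac sw\,e^q\,4^{k-1}.
\end{equation*}
The choice of $c$ gives $(16eB)^q\leq u^\epsilon$, and therefore
\begin{equation*}
B^q\sum_{k=1}^{2q}v_k\leq\frac{qu}{w}(16eB)^q\leq qu^{-\delta}\leq1.
\end{equation*}
This proves the lemma.\qed

\subsection{Proof of Lemma \ref{l:fourth}}\label{s:fourth}
We show that every multilinear polynomial $f$ of degree at most $k$ in finitely many of the $\eta_{t,x}$ satisfies $\E[f^4]\leq B^k\E[f^2]^2$. The lemma then follows by taking a limit in $L^4$.

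We use induction on the number of variables, for all $k$ at once. The claim is clear for constants. Otherwise $k\geq1$, and we write $f=f_0+\xi f_1$ with $\xi=\eta_{t,x}/\sigma$. Here $f_0$ and $f_1$ do not involve $\xi$, and have degrees at most $k$ and $k-1$. Let $\alpha_i:=\E[f_i^2]$, so that $\E[f^2]=\alpha_0+\alpha_1$. In the expansion of $f^4$, the term $4f_0^3\xi f_1$ has mean zero, and $4f_0(\xi f_1)^3\leq2f_0^2(\xi f_1)^2+2(\xi f_1)^4$. Hence
\begin{equation*}
\E[f^4]\leq\E[f_0^4]+8\,\E[f_0^2f_1^2]+3\,\E[\xi^4]\,\E[f_1^4].
\end{equation*}
We have $3\E[\xi^4]\leq B$ by \eqref{e:moments}, and $8\leq2\sqrt B$. By the Cauchy--Schwarz inequality and the induction hypothesis,
\begin{equation*}
\E[f^4]\leq B^k\alpha_0^2+8B^{k-1/2}\alpha_0\alpha_1+B^k\alpha_1^2\leq B^k(\alpha_0+\alpha_1)^2.
\end{equation*}
This completes the induction.\qed

\section{Proof of Theorem \ref{t:lower}}\label{s:lower}
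Fix $\epsilon\in(0,1)$ and let $N:=D^{-1}((1-\epsilon)\beta^{-2})$. By \eqref{e:free}, it is enough to show that $\E[\log\hat Z_N]\geq-C_\epsilon$.

Choose a finite set $\Gamma$ of $N$-step paths with $\bP(\Gamma)\geq1/2$. Its only role is to make the sums below finite. For $t\in[0,1]$, put
\begin{equation*}
W_t:=\bE\left[\prod_{n=1}^N(1+t\eta_{n,S_n})\ind_\Gamma\right],\qquad F(t):=-\E[\log W_t].
\end{equation*}
Then $F(0)\leq\log2$ and $\E[\log\hat Z_N]\geq-F(1)$. Let $\langle\cdot\rangle_t$ denote the average over two independent paths $S,\tilde S$ drawn from the polymer measure with partition function $W_t$, and let
\begin{equation*}
Y:=\sum_{n=1}^N\ind_{\{S_n=\tilde S_n\}}.
\end{equation*}
We first bound $F'$ by the mean of $Y$, and then bound that mean by $F$.

\begin{lemma}\label{l:derivative}
For small $\beta$, the function $F$ is $C^1$ on $[0,1]$, and $F'(t)\leq2\beta^2\,\E[\langle Y\rangle_t]$.
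\end{lemma}

\begin{lemma}\label{l:overlap}
For small $\beta$ and all $t\in[0,1]$, we have $\frac\epsilon2\beta^2\,\E[\langle Y\rangle_t]\leq2F(t)+\log(2/\epsilon)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:derivative}]
Let $z=(n,x)$, with $1\leq n\leq N$, range over the sites visited by paths in $\Gamma$. Let $g_z$ be the probability that the polymer visits $z$, so that $\langle Y\rangle_t=\sum_zg_z^2$. Let $m_z\in[0,1]$ be the same probability after $\eta_z$ is replaced by $0$. Then $m_z$ is independent of $\eta_z$. With $\zeta_z:=\min\{1,1+\eta_z\}$, we have
\begin{equation}\label{e:cavity}
g_z=\frac{(1+t\eta_z)m_z}{1+t\eta_zm_z}\geq\zeta_zm_z\qquad\mbox{and}\qquad1+t\eta_zm_z\geq\zeta_z,
\end{equation}
as one checks separately for $\eta_z\geq0$ and $\eta_z<0$. Differentiating the product in $W_t$ gives
\begin{equation*}
\frac{\mathrm{d}}{\mathrm{d}t}\log W_t=\sum_z\frac{\eta_zg_z}{1+t\eta_z}=\sum_z\frac{\eta_zm_z}{1+t\eta_zm_z}=\sum_z\left(\eta_zm_z-\frac{t\eta_z^2m_z^2}{1+t\eta_zm_z}\right).
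\end{equation*}
This is continuous in $t$ and dominated by the integrable variable $\sum_z|\eta_z|/\zeta_z$, so $F$ is $C^1$. Since $\E[\eta_zm_z]=0$, independence and \eqref{e:cavity} yield
\begin{equation*}
F'(t)\leq\E[\eta^2/\zeta]\sum_z\E[m_z^2]\leq\frac{\E[\eta^2/\zeta]}{\E[\zeta^2]}\sum_z\E[g_z^2].
\end{equation*}
By \eqref{e:moments}, the last ratio is at most $2\beta^2$ for small $\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:overlap}]
Put $\kappa:=\epsilon\beta^2/2$ and $\chi:=e^\kappa(1+\sigma^2)-1$. Then $\chi\sim(1+\epsilon/2)\beta^2$. Since $\beta^2D(N)\leq1-\epsilon$, we have $\chi D(N)\leq1-\epsilon/2$ for small $\beta$. Integrate out the environment, and expand $(1+\chi)^Y=\prod_{n=1}^N(1+\chi\ind_{\{S_n=\tilde S_n\}})$. This gives
\begin{equation*}
\E\left[W_t^2\langle e^{\kappa Y}\rangle_t\right]\leq\bE^{\otimes2}\left[(1+\chi)^Y\right]=\sum_{k\geq0}\chi^k\sum_{0=n_0<n_1<\dots<n_k\leq N}\ \prod_{i=1}^kr_{n_i-n_{i-1}}.
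\end{equation*}
The right-hand side is at most $\sum_{k\geq0}(\chi D(N))^k\leq2/\epsilon$. Two applications of Jensen's inequality now give
\begin{equation*}
\kappa\,\E[\langle Y\rangle_t]\leq\E\left[\log\langle e^{\kappa Y}\rangle_t\right]=2F(t)+\E\left[\log\left(W_t^2\langle e^{\kappa Y}\rangle_t\right)\right]\leq2F(t)+\log\frac2\epsilon.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $G(t):=2F(t)+\log(2/\epsilon)$. The two lemmas give $G'\leq(8/\epsilon)G$, so $e^{-8t/\epsilon}G(t)$ is non-increasing. Since $G(0)\leq\log(8/\epsilon)$,
\begin{equation*}
F(1)\leq\frac12G(1)\leq\frac12e^{8/\epsilon}\log\frac8\epsilon=:C_\epsilon.
\end{equation*}
By \eqref{e:free}, $p(\beta)\geq-F(1)/N\geq-C_\epsilon/N$. Finally $N\to\infty$ as $\beta\to0$, so $C_\epsilon\leq N^\epsilon$ for small $\beta$. This gives the second inequality of the theorem.
\end{proof}

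\end{document}
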